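\documentclass[10pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HTP}{HTP}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Approximating the interleaving distance is as hard as\\ Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the interleaving distance of two-parameter persistence modules encodes arbitrary polynomial equations, even if it is known only up to a constant factor. From a system of equations and an integer $c\geq 2$ we construct two modules of pointwise dimension less than $12c$. Over every field, their distance is $1$ if the system has a solution in that field, and at least $c$ otherwise. Hence, for every field and every constant factor, approximating the distance is polynomial-time equivalent to solving polynomial equations over the field. Approximation is $\exists\R$-hard over $\R$, and no algorithm achieves it over $\F_p(t)$. By the recently announced negative solution of Hilbert's tenth problem over $\Q$, none achieves it for rational coefficients either. For modules of pointwise dimension at most $r$ over $\Q$, the best computable factor is then of order exactly $r$. Independently of that announcement, we prove that the distance is uncomputable for integer coefficients, and that over any field it is undecidable whether some direct sum powers of two modules are $1$-interleaved.
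\end{abstract}

\section{Introduction}

\paragraph{Motivation and problem statement.}
A \emph{persistence module} over $\R^d$ assigns a vector space to each point of $\R^d$ and a linear map to each pair $p\leq q$, compatibly with composition. The main example is the homology, with coefficients in a field $\F$, of a space filtered by $d$ parameters. Two modules are \emph{$\eps$-interleaved} if they are isomorphic up to a shift of the parameters by $\eps$, and the infimum of such $\eps$ is their \emph{interleaving distance} $d_I$. Lesnick~\cite{lesnick} proved that $d_I$ is the largest stable distance when $\F$ is $\Q$ or has prime order. It is therefore the standard against which other distances are measured.

For $d=1$, the distance is computed by matching barcodes. For $d\geq2$, the general method is due to Lesnick~\cite{thesis}: express an interleaving as a system of quadratic equations over $\F$ and test whether the system has a solution. Whether this gives an algorithm at all depends on the field. Over a finite field the test is in NP, over $\R$ it needs real algebraic geometry, and over $\Q$ it is an instance of Hilbert's tenth problem. The question is whether the equations that come from interleavings are easier than general ones, at least if an approximate value of $d_I$ is enough.

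Bjerkevik and Botnan~\cite{bb} related interleavings to a constrained matrix inversion problem, and observed that the distance can depend on the characteristic of $\F$. Building on this, Bjerkevik, Botnan and Kerber~\cite{bbk} proved that over a finite field it is NP-hard to approximate $d_I$ within any factor below $3$. They left larger factors open, and explained why their construction stops at $3$; see~\cite{bjerkevik} for further discussion. NP-hardness leaves room for slow algorithms, and to our knowledge it was not known whether the distance over $\Q$ is computable.

\paragraph{Our contributions.}
We prove a converse of Lesnick's reduction that survives approximation (Theorem~\ref{thm:main}). Given a system $\Sigma$ of polynomial equations over $\Z$ and an integer $c\geq 2$, we construct two bifiltered cell complexes whose first homology modules $M$ and $N$ satisfy, for every coefficient field $\F$,
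\[
d_I(M,N)=1 \ \text{ if $\Sigma$ has a solution in $\F$,}\qquad d_I(M,N)\geq c\ \text{ otherwise.}
\]
For fixed $c$ the construction takes polynomial time, and all vector spaces in $M$ and $N$ have dimension less than $12c$.

This determines the complexity of the interleaving distance over every field and for every constant approximation factor: it is the complexity of solving polynomial equations over that field. The case of finite fields answers the question from~\cite{bbk}. Our main interest is in infinite fields, where the conclusion goes beyond NP-hardness. Over $\R$, approximation within any constant is $\exists\R$-hard. Over $\F_p(t)$ and $\Q(t)$, there is no approximation algorithm, whatever its running time. A recent preprint of OpenAI~\cite{openai} states that Hilbert's tenth problem over $\Q$ is undecidable. Granting this, \emph{no computable function is within a constant factor of the interleaving distance over $\Q$}. We have not verified that preprint. It is used only where we say so, and the equivalence with Hilbert's tenth problem does not depend on it.

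We obtain two further undecidability results, both unconditional. The distance is uncomputable for modules of free abelian groups of rank at most $10$. Over every field, including $\F_2$, one cannot decide whether $M^{\oplus m}$ and $N^{\oplus m}$ are $1$-interleaved for some $m$. Finally, we adapt Bjerkevik's pruning construction~\cite{bjerkevik} to show that our gap has the best possible order: for modules of pointwise dimension at most $r$, a field extension changes $d_I$ by a factor of at most $4r+2$.

The main difficulty is the gap. At a large scale, all short compositions of morphisms from scale $1$ become available, and so do their linear combinations. These can form an interleaving although $\Sigma$ has no solution. We arrange that the compositions are indexed by words in the equations of $\Sigma$ and satisfy as few relations as possible. An interleaving at any scale below $c$ then gives an invertible matrix over a free algebra. The matrix and its inverse each define a flag in one auxiliary vector space, and a basis adapted to both flags contains a solution of $\Sigma$.

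The use of a free algebra was suggested by the theory of coproducts of rings, in which new units arise from zero divisors~\cite{bergman,gerasimov}; we need no result of that theory. The auxiliary vector space is the usual state space of a noncommutative series~\cite{br}. Encoding linear algebra in grid modules is a familiar technique~\cite{cz,be,bbk}, and our version of it keeps track of both scale and pointwise dimension. For other problems, $\exists\R$-hardness of approximation was recently obtained from a PCP theorem~\cite{stade,dorfer}. Our proof does not use one.

\paragraph{Outline.}
Section~\ref{sec:BI} proves a gap theorem for a matrix problem and involves no persistence theory. Section~\ref{sec:background} fixes conventions on modules. In Section~\ref{sec:hardness} we state the main theorem, derive its consequences, and prove it. Section~\ref{sec:rings} treats integer coefficients and direct sums, and Section~\ref{sec:extensions} treats field extensions. Section~\ref{sec:conclusion} lists what remains open.

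\section{The BI problem}
\label{sec:BI}

Throughout, $\F$ is a field and $K$ is a non-zero ring with unit. We allow $K$ to be noncommutative for the sake of Section~\ref{sec:rings}. The entries of a matrix $A$ are written $A[i,j]$, and matrices act on column vectors.

An instance of the \emph{banded isomorphism problem} (BI) over $K$ consists of
\begin{itemize}
\item a finite directed graph without loops, in which parallel arrows are allowed;
\item for each vertex $v$, a finite set $B_v$ with a \emph{weight} function $\wt\colon B_v\to\{0,\ldots,H\}$;
\item for each arrow $a\colon u\to v$, two matrices $A_a,A'_a\in K^{B_v\times B_u}$.
\end{itemize}
A matrix $f\in K^{B_v\times B_v}$ is \emph{$k$-banded} if $f[\beta,\beta']=0$ whenever $\wt\beta>\wt\beta'+k$. In other words, $f$ raises weights by at most $k$. A \emph{$k$-isomorphism} is a family of invertible matrices $f_v\in K^{B_v\times B_v}$ such that all $f_v$ and $f_v^{-1}$ are $k$-banded and
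\[
f_vA_a=A'_af_u\qquad\text{for every arrow } a\colon u\to v.
\]
We will show that distinguishing instances with a $1$-isomorphism from instances with no $k$-isomorphism is as hard as solving polynomial equations.

\paragraph{Bilinear systems.}
A \emph{bilinear system} has unknowns $x_0,\ldots,x_n,y_0,\ldots,y_n$ and a finite set $E$ of equations. Each equation has the form
\[
\sum_{\tau}\gamma(\tau)\,x_{i(\tau)}\,y_{j(\tau)}=0,
\]
with one, two or three \emph{terms} $\tau$, whose coefficients $\gamma(\tau)$ are central units of $K$. A \emph{solution} is required to satisfy $x_0=y_0=1$. Regarding $x$ as a row and $y$ as a column, we write the equation $e\in E$ as $xC_ey=0$ with $C_e\in K^{(n+1)\times(n+1)}$.

\begin{lemma}
\label{lem:normal}
A system of polynomial equations with integer coefficients, possibly in noncommuting variables, can be converted in polynomial time into a bilinear system with coefficients $\pm1$ that is solvable over the same rings. A system with coefficients in $\F$ can likewise be converted into a bilinear system over $\F$.
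\end{lemma}
\begin{proof}
Introduce a variable for every intermediate result in the evaluation of the polynomials. This gives equations $z_i+z_j=z_l$, $z_iz_j=z_l$ and $z_i=\gamma$ in variables $z_1,\ldots,z_n$. For integer coefficients we only need $\gamma\in\{0,\pm1\}$, by repeated doubling. Replace these equations by
\[
x_iy_0+x_jy_0-x_ly_0=0,\qquad x_iy_j-x_ly_0=0,\qquad x_iy_0-\gamma x_0y_0=0,
\]
omitting the last term if $\gamma=0$, and add $x_iy_0-x_0y_i=0$ for $1\leq i\leq n$.
\end{proof}

\paragraph{Series and flags.}
Fix a bilinear system. Let $E^*$ be the set of words in the alphabet $E$, let $\emp$ be the empty word, and write $|w|$ for the length of $w$. A \emph{series} $P$ assigns a matrix $P_w\in K^{(n+1)\times(n+1)}$ to each word $w$. It is \emph{finite} if only finitely many $P_w$ are non-zero. We multiply series by the rule
\[
(P*Q)_w=\sum_{w=w'ew''}P_{w'}\,C_e\,Q_{w''},
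\]
where the sum runs over the positions of $w$, and $e$ is the letter at that position. This product is associative. The equation $P+Q+P*Q=0$ says that $1+Q$ is a right inverse of $1+P$, where $1$ is a formal unit.

A solution $(x,y)$ gives a series with $P_\emp=yx$ and $P_w=0$ otherwise. It satisfies $P*P=0$, so $1+P$ has the finite inverse $1-P$. The next lemma is a converse, and it is the source of the gap.

\begin{lemma}
\label{lem:flags}
Let $P$ and $Q$ be finite series over a field $\F$ with $P+Q+P*Q=0$. Then $P_\emp=\sum_s y^{(s)}x^{(s)}$ for finitely many columns $y^{(s)}$ and rows $x^{(s)}$ over $\F$ such that $x^{(s)}C_e\,y^{(s)}=0$ for all $s$ and all $e\in E$. In particular, if $P_\emp[0,0]\neq0$, then the bilinear system has a solution in $\F$.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be the space of finitely supported functions $h\colon E^*\to\F^{n+1}$. Define linear maps $\ev\colon\mathcal X\to\F^{n+1}$, $\widehat P\colon\F^{n+1}\to\mathcal X$ and $S_e,S'_e\colon\mathcal X\to\mathcal X$ by
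\[
\ev(h)=h(\emp),\qquad (\widehat Pb)(w)=P_wb,\qquad (S_eh)(w)=h(we),\qquad S'_e=S_e-\widehat P\,C_e\ev .
\]
Every $h$ is killed by all sufficiently long products of the maps $S_e$. We claim that the same holds for the maps $S'_e$.

Put $\Theta h=h+P*h$, where $P*h$ is given by the same formula as the product of series. The map $\Theta$ is surjective, since $\Theta(h+Q*h)=h+(P+Q+P*Q)*h=h$. Separating the last position of the word $we$ from the others gives
\[
(S_e\Theta h)(w)=h(we)+(P*S_eh)(w)+P_wC_e\,h(\emp).
\]
As $\ev\Theta=\ev$, this says that $S'_e\Theta=\Theta S_e$. The claim follows.

Choose $d$ such that $P_w=0$ for $|w|>d$, and let $X\subseteq\mathcal X$ consist of the functions supported on words of length at most $d$. The space $X$ is finite-dimensional, contains the image of $\widehat P$, and is invariant under all $S_e$ and $S'_e$. Let $X_i\subseteq X$ be the common kernel of all products of $i$ maps $S_e$, and define $X'_i$ in the same way from the $S'_e$. Both chains increase from $X_0=X'_0=0$ to $X$, and
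\[
S_eX_i\subseteq X_{i-1},\qquad S'_eX'_i\subseteq X'_{i-1}.
\]
Any two flags in a finite-dimensional vector space have a common adapted basis; this is the Bruhat decomposition. So $X$ has a basis $(h_s)$ such that every $X_i$ and every $X'_i$ is spanned by a subset of it. If $i$ is minimal with $h_s\in X_i$, then $S_eh_s\in X_{i-1}$ is a combination of basis vectors other than $h_s$. Thus $S_e$ has zero diagonal in this basis, and so does $S'_e$.

Let $(h_s^*)$ be the dual basis, and set $x^{(s)}=h_s^*\widehat P$ and $y^{(s)}=\ev(h_s)$. Then
\[
x^{(s)}C_e\,y^{(s)}=h_s^*(S_e-S'_e)h_s=0,\qquad \sum_s y^{(s)}x^{(s)}=\ev\widehat P=P_\emp .
\]
If $P_\emp[0,0]\neq0$, then $y^{(s)}_0x^{(s)}_0\neq0$ for some $s$, and rescaling this pair gives a solution.
\end{proof}

\paragraph{Hardness of BI.}
We now represent truncated series by families of small triangular matrices.

\begin{theorem}
\label{thm:BI}
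Given a bilinear system $\Sigma$ over $K$ and an integer $k\geq1$, we can construct in $|\Sigma|^{O(k)}$ steps a BI instance with $H=2k$ and $|B_v|\leq 6k-1$ that has the following properties.
\begin{enumerate}
\item[(i)] It has no $0$-isomorphism.
\item[(ii)] It has a $1$-isomorphism if and only if $\Sigma$ has a solution in $K$.
\item[(iii)] If $K$ is a field and the instance has a $k$-isomorphism, then $\Sigma$ has a solution in $K$.
\end{enumerate}
Each row of each matrix $A_a$, $A'_a$ has at most one non-zero entry, which is $1$ or the inverse of a coefficient of $\Sigma$. If the coefficients of $\Sigma$ are $\pm1$, the instance does not depend on $K$.
\end{theorem}

Put $\ell=2k-1$. The instance has a vertex $\circ$, with $B_\circ$ a single element of weight $0$. It also has a vertex $\sigma=(j,w,i)$ for all $i,j\in\{0,\ldots,n\}$ and every word $w=e_1\cdots e_m$ with $0\leq m\leq\ell$. The set $B_\sigma$ is divided into \emph{levels} $0,\ldots,m+1$:
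\begin{itemize}
\item level $0$ has one element $\alpha$, with the label $j(\alpha)=j$;
\item for $1\leq l\leq m$, level $l$ has one element for each term $\tau$ of $e_l$, with the labels $\gamma(\tau)$, $i(\tau)$, $j(\tau)$;
\item level $m+1$ has one element $\omega$, with the labels $i(\omega)=i$ and $\gamma(\omega)=1$.
\end{itemize}
Elements of level $l$ have weight $m+1-l$. Note that $|B_\sigma|\leq3\ell+2=6k-1$.

For a series $P$, define $\rho_\sigma(P)\in K^{B_\sigma\times B_\sigma}$ as follows. If $\beta$ and $\beta'$ have levels $l<l'$, then
\begin{equation}
\label{eq:rho}
\rho_\sigma(P)[\beta,\beta']=\gamma(\beta')\,P_{e_{l+1}\cdots e_{l'-1}}[\,j(\beta),i(\beta')\,].
\end{equation}
All other entries are zero, and $\rho_\circ(P)=0$. For example, if $e$ is the equation $x_1y_1+x_0y_0=0$, then
\[
\rho_{(j,e,i)}(P)=\begin{pmatrix}
0&P_\emp[j,1]&P_\emp[j,0]&P_e[j,i]\\
0&0&0&P_\emp[1,i]\\
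0&0&0&P_\emp[0,i]\\
0&0&0&0
\end{pmatrix}.
\]
When two matrices of the form \eqref{eq:rho} are multiplied, the sum over an intermediate level $l$ inserts the matrix $C_{e_l}$. Hence
\begin{equation}
\label{eq:hom}
\rho_\sigma(P)\rho_\sigma(Q)=\rho_\sigma(P*Q).
\end{equation}
The corner entry $\rho_\sigma(P)[\alpha,\omega]$ is $P_w[j,i]$. In \eqref{eq:rho}, the weights of $\beta$ and $\beta'$ differ by one more than the length of the word that occurs. So, for $k'\geq 0$, all $\rho_\sigma(P)$ are $k'$-banded if and only if $P_w=0$ whenever $k'\leq|w|\leq\ell$.

There are four types of arrows. For the first three, $A_a=A'_a$.
\begin{enumerate}
\item For $\sigma=(j,\emp,i)$, there is an arrow $\circ\to\sigma$ sending the generator to $\alpha$, and an arrow $\sigma\to\circ$ taking the coefficient of $\omega$.
\item For $m\geq1$ and each term $\tau$ of $e_1$, there is an arrow $(j,e_1\cdots e_m,i)\to(j(\tau),e_2\cdots e_m,i)$. It sends the element $\tau$ of level $1$ to $\alpha$, kills the other elements of levels $0$ and $1$, and sends each remaining element to its copy one level lower.
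\item For $m\geq1$ and each term $\tau$ of $e_m$, there is an arrow $(j,e_1\cdots e_{m-1},i(\tau))\to(j,e_1\cdots e_m,i)$. It sends $\omega$ to $\gamma(\tau)^{-1}$ times the element $\tau$ of level $m$, and each other element to its copy on the same level.
\item There is one more arrow $a\colon\circ\to(0,\emp,0)$. Here $A_a$ sends the generator to $\omega$, while $A'_a$ sends it to $\omega+\alpha$.
\end{enumerate}

\begin{lemma}
\label{lem:endo}
A family of matrices $(f_v)$ commutes with all arrows of types 1--3 if and only if there are $\theta\in K$ and a series $P$ with $f_v=\theta I+\rho_v(P)$ for all $v$. Such a family satisfies the condition for the arrow of type 4 if and only if $P_\emp[0,0]=\theta$.
\end{lemma}
\begin{proof}
Scalar matrices commute with all arrows, as the entries of the arrows are central. The matrices $\rho_v(P)$ commute with type 1 because the column of $\alpha$ and the row of $\omega$ vanish. An arrow of type 2 has an invariant kernel, and by \eqref{eq:rho} the matrix induced on the quotient is the one at the target. An arrow of type 3 has an invariant image, and the matrix induced on the image is the one at the source. Here the factor $\gamma(\tau)^{-1}$ cancels the factor $\gamma(\tau)$ in \eqref{eq:rho}.

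Conversely, let $(f_v)$ commute with types 1--3. Put $\theta=f_\circ$ and $P_w[j,i]=f_{(j,w,i)}[\alpha,\omega]$ for $|w|\leq\ell$, and let $P_w=0$ for longer words. The family $\Delta_v=f_v-\theta I-\rho_v(P)$ commutes with types 1--3, vanishes at $\circ$, and has zero corner entries. We show that $\Delta_\sigma=0$ by induction on $|w|$. If $w=\emp$, the two arrows of type 1 force all entries except the corner to vanish. Otherwise, the images of the arrows of type 3 into $\sigma$ span all basis elements except $\omega$. By induction, $\Delta_\sigma$ vanishes outside the column of $\omega$. The common kernel of the arrows of type 2 out of $\sigma$ is spanned by $\alpha$, so $\Delta_\sigma$ also vanishes outside the row of $\alpha$. Hence $\Delta_\sigma=0$.

The condition for type 4 reads $\theta\omega+P_\emp[0,0]\alpha=\theta\omega+\theta\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BI}]
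The size bound and the statements about the entries are clear from the construction. If $(x,y)$ is a solution, let $P_\emp=yx$ and $P_w=0$ otherwise. Then $P*P=0$ and $P_\emp[0,0]=1$. By Lemma~\ref{lem:endo} and \eqref{eq:hom}, the matrices $I+\rho_v(P)$ form a $1$-isomorphism, with inverses $I-\rho_v(P)$.

Now let $(f_v)$ be a $k'$-isomorphism with $0\leq k'\leq k$. Multiplying by the scalar $f_\circ^{-1}$, we may assume that $f_\circ=1$. The inverses also commute with types 1--3, so Lemma~\ref{lem:endo} gives
\[
f_v=I+\rho_v(P),\qquad f_v^{-1}=I+\rho_v(Q),\qquad P_\emp[0,0]=1.
\]
Since these matrices are $k'$-banded, we may take $P_w=Q_w=0$ for all $|w|\geq k'$. For $k'=0$ this contradicts $P_\emp[0,0]=1$, which proves (i).

The corner entries of $f_\sigma f_\sigma^{-1}=I$ show that $(P+Q+P*Q)_w=0$ for $|w|\leq\ell$. The same holds for longer words, because $P*Q$ is supported on words of length at most $2(k-1)+1=\ell$. So $P+Q+P*Q=0$, and (iii) follows from Lemma~\ref{lem:flags}.

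If $k'=1$, then $P$ and $Q$ are supported on $\emp$. We get $Q=-P$ and $P_\emp C_eP_\emp=0$ for all $e$. The entry $[0,0]$ of the last equation shows that $x_i=P_\emp[0,i]$, $y_j=P_\emp[j,0]$ is a solution. This completes (ii).
\end{proof}

\section{Modules and Interleavings}
\label{sec:background}

\paragraph{Persistence modules.}
From now on, $K$ is a field or $\Z$ unless stated otherwise. We order $\R^2$ coordinatewise and write $p+s$ for $(p_1+s,p_2+s)$ when $s\in\R$. A \emph{persistence module} $M$ is a functor from $\R^2$ to $K$-modules, with values $M_p$ and structure maps $M_{p\to q}$. Morphisms are natural transformations. The \emph{pointwise dimension} of $M$ is the supremum of the ranks of the $M_p$. A functor on $\Z^2$ gives a persistence module by setting $M_p=M_{\lfloor p\rfloor}$, where both coordinates are rounded down.

\paragraph{Interleavings.}
The shifted module $M^\eps$ has $M^\eps_p=M_{p+\eps}$. For $\eps\geq0$, an \emph{$\eps$-interleaving} is a pair of morphisms $\phi\colon M\to N^\eps$ and $\psi\colon N\to M^\eps$ such that
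\[
\psi_{p+\eps}\,\phi_p=M_{p\to p+2\eps},\qquad \phi_{p+\eps}\,\psi_p=N_{p\to p+2\eps}\qquad\text{for all }p.
\]
If an $\eps$-interleaving exists, then one exists for every larger value. The distance $d_I(M,N)$ is the infimum of all such $\eps$.

\paragraph{Representation of persistence modules.}
As in~\cite{bbk}, a module is given to an algorithm as a \emph{graded matrix}. This is a presentation matrix in which every generator and every relation has a grade in $\Q^2$, and each relation involves only generators of smaller or equal grade.

A graded integer matrix presents a module over every field. It also describes a bifiltered cell complex with one vertex, a loop for each generator, and a disc for each relation. The first homology of this complex with coefficients in $\F$ is the module presented over $\F$.

Suppose a module on $\Z^2$ has finite support and free values of finite rank. Take a basis of each $M_p$ as generators. For each generator at $p$, add relations at $p+(1,0)$ and $p+(0,1)$ that identify it with its images there. This gives a graded matrix whose size is polynomial in the size of the support and the ranks.

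\section{Hardness of interleaving distance}
\label{sec:hardness}

Fix a field $\F$ and a number $C\geq1$. We compare three problems. Unless stated otherwise, the coefficients in the input lie in the prime field of $\F$.

\begin{quote}
$\HTP(\F)$: Given a finite system of polynomial equations, decide whether it has a solution in $\F$.
\end{quote}
\begin{quote}
\textsc{$1$-Interleaving}: Given two graded matrices, decide whether the modules $M$, $N$ that they present over $\F$ are $1$-interleaved.
\end{quote}
\begin{quote}
\textsc{$C$-Approx-Interleaving-Distance}: For the same input, return a value between $d_I(M,N)$ and $C\cdot d_I(M,N)$.
\end{quote}

\begin{theorem}
\label{thm:main}
Given a system $\Sigma$ of polynomial equations with integer coefficients and an integer $c\geq2$, we can compute in time $|\Sigma|^{O(c)}$ two graded integer matrices with the following property. Over every field $\F$, they present modules $M$ and $N$ of pointwise dimension at most $12c-14$ such that
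\[
\begin{cases}
d_I(M,N)=1 &\text{if $\Sigma$ has a solution in $\F$,}\\
d_I(M,N)\geq c &\text{otherwise.}
\end{cases}
\]
In the first case, $M$ and $N$ are $1$-interleaved. For a fixed field $\F$, the same holds for systems and matrices with coefficients in $\F$, if field operations are counted as single steps.
\end{theorem}

The proof occupies the second half of this section. For the consequences we need Lesnick's reduction~\cite[Chapter~2]{thesis}. For two presentations with $m$ generators and relations in total, the existence of an $\eps$-interleaving is expressed by an explicit system of $O(m^2)$ quadratic equations in $O(m^2)$ unknowns. Moreover, $d_I$ is determined by the solvability of $O(\log m)$ such systems.

\begin{theorem}
\label{thm:equiv}
For every field $\F$, the problems $\HTP(\F)$ and \textsc{$1$-Interleaving} are equivalent under polynomial-time many-one reductions. For every $C\geq1$, they are equivalent to \textsc{$C$-Approx-Interleaving-Distance} under polynomial-time Turing reductions. This remains true for modules of pointwise dimension at most $r$, if $r$ is fixed and $r\geq12C$.
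\end{theorem}
\begin{proof}
Lesnick's reduction takes both interleaving problems to $\HTP(\F)$. In the other direction, we may assume that $\Sigma$ has integer coefficients. Apply Theorem~\ref{thm:main} with $c=\lfloor C\rfloor+1$, so that $12c-14<12C$. If $\Sigma$ is solvable, then the modules are $1$-interleaved and any $C$-approximation is less than $c$. If not, they are not $1$-interleaved and any $C$-approximation is at least $c$.
\end{proof}

The problem $\HTP(\F)$ is NP-complete for finite $\F$, and $\HTP(\R)$ is complete for the class $\exists\R$ of the existential theory of the reals~\cite{compendium}. This gives the following.

\begin{corollary}
For every $C\geq 1$, \textsc{$C$-Approx-Interleaving-Distance} is NP-hard over every finite field and $\exists\R$-hard over $\R$. Over $\R$, \textsc{$1$-Interleaving} is $\exists\R$-complete.
\end{corollary}

With coefficients taken from the field itself, solvability is undecidable over $\F_p(t)$~\cite{pheidas,videla} and over $\Q(t)$~\cite{denef}. The main theorem of~\cite{openai} states that no algorithm decides whether a polynomial with integer coefficients has a rational zero.

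\begin{corollary}
\label{cor:undecidable}
Let $\F$ be $\F_p(t)$ or $\Q(t)$, with arbitrary coefficients in $\F$ allowed in the input. Alternatively, let $\F=\Q$ and assume the theorem of~\cite{openai}. Then no algorithm approximates $d_I$ over $\F$
\begin{enumerate}
\item[(a)] within the factor $r/12$ on modules of pointwise dimension at most $r$, for any fixed $r\geq12$; or
\item[(b)] within the factor $g(m)$, where $m$ is the number of generators and relations in the input and $g\colon\N\to\N$ is any computable function with $g(m)=o(\log m)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:main} as in the previous proof. For (b), fix $\Sigma$ and run the construction for $c=2,3,\ldots$\,. Its output satisfies $\log m=O(c\log|\Sigma|)$, so we eventually find $c$ with $g(m)<c$. A $g(m)$-approximation for this pair decides whether $\Sigma$ is solvable.
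\end{proof}

In particular, over these fields no computable distance on finitely presented modules is bi-Lipschitz equivalent to $d_I$.

\paragraph{From BI instances to modules.}
Theorem~\ref{thm:main} will follow from Theorem~\ref{thm:BI} and the next result.

\begin{theorem}
\label{thm:realize}
Given a BI instance over $K$ and an integer $c\geq1$, there are modules $M$ and $N$ of pointwise dimension at most $2\max_v|B_v|$ such that, for every real $\eps$ with $0\leq\eps<c$,
\[
\text{$M$ and $N$ are $\eps$-interleaved}\iff\text{the instance has a $\lfloor\eps\rfloor$-isomorphism.}
\]
Graded matrices for $M$ and $N$ can be computed in a number of steps polynomial in $c$, $H$ and the size of the instance.
\end{theorem}

We place the space of each vertex on a strip of negative slope. Any two strips cross, and no three meet. An arrow is recorded just below the crossing of its two strips.

First subdivide every arrow $a\colon u\to v$ into $u\to v_a\to v$. Here $v_a$ is a new copy of $v$, the first arrow carries $A_a$ and $A'_a$, and both matrices of the second are the identity. This does not affect the existence of $k$-isomorphisms. Now any two vertices are joined by at most one arrow. Number the vertices $1,\ldots,\nu$.

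Let $V_v=K^{B_v}$ and $V=\bigoplus_vV_v$. Write $V_v^{\leq s}$ for the span of the basis elements of weight at most $s$. It is $0$ for $s<0$, and it is $V_v$ for $s\geq H$. For $a\colon u\to v$, let
\[
\Gamma_a=\{\xi+A_a\xi\mid\xi\in V_u\}\subseteq V_u\oplus V_v
\]
be the graph of $A_a$, and let $\Gamma'_a$ be the graph of $A'_a$. Set $T=H+2c$ and $D=3(\nu+1)T$, and define
\[
\lambda_v(p)=\frac{p_1+vp_2-D(v^2+2\nu^2)}{v+1},\qquad z_v(t)=D\,(2\nu^2-vt,\ v+t).
\]
The function $\lambda_v$ is increasing in both coordinates, and $\lambda_v(p+s)=\lambda_v(p)+s$. We think of it as the height above the line $t\mapsto z_v(t)$. Expanding the definitions gives
\begin{equation}
\label{eq:height}
\lambda_w(z_v(t))=-\frac{D(w-v)(w-t)}{w+1}.
\end{equation}
The lines of $u$ and $v$ cross at $z_{uv}:=z_u(v)=z_v(u)$. We use this notation for $u=v$ as well. The coordinates of $z_{uv}$ are positive multiples of $D$, and they determine the set $\{u,v\}$.

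For $p\in\N^2$, where $\N=\{0,1,\ldots\}$, put
\begin{equation}
\label{eq:module}
G_p=\sum_vV_v^{\leq\lambda_v(p)}+\sum_{\substack{a\colon u\to v\\ p\geq z_{uv}-T}}\Gamma_a,\qquad
R_p=\sum_{v:\ \lambda_v(p)\geq T}V_v,\qquad M_p=G_p/R_p .
\end{equation}
We have $R_p\subseteq G_p\subseteq V$, and both submodules increase with $p$, which provides the structure maps. Let $M_p=0$ at the other points of $\Z^2$, and extend to $\R^2$ by rounding down. Define $N$ in the same way with $\Gamma'_a$ in place of $\Gamma_a$.

We regard $M_p$ and $N_p$ as submodules of $\bigoplus_{\lambda_v(p)<T}V_v$. A structure map deletes the components whose height has reached $T$ and leaves the others unchanged.

\begin{lemma}
\label{lem:local}
The following statements hold for $M$, and for $N$ with $\Gamma'_a$ in place of $\Gamma_a$.
\begin{enumerate}
\item[(a)] For $p\in\N^2$, the module $M_p$ lies in the sum of the $V_v$ with $-T\leq\lambda_v(p)<T$. There are at most two such $v$.
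\item[(b)] For $p\in\N^2$, all but at most one of the summands $\Gamma_a$ in \eqref{eq:module} lie in the first sum.
\item[(c)] For every vertex $v$, every arrow $a\colon u\to v$ and every integer $s$ with $-T\leq s<T$,
\[
M_{z_{vv}+s}=V_v^{\leq s},\qquad M_{z_{uv}+s}=V_u^{\leq s}+V_v^{\leq s}+\Gamma_a .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $p\geq z_{uv}-T$, then $\lambda_u(p),\lambda_v(p)\geq-T$. So elements of $G_p$ have no component in $V_v$ when $\lambda_v(p)<-T$. For fixed $p$, the function $v\mapsto(v+1)\lambda_v(p)$ is a quadratic polynomial with leading coefficient $-D$. Suppose that its absolute value is at most $(\nu+1)T$ at three distinct integers. Lagrange interpolation then gives $D\leq(\frac12+1+\frac12)(\nu+1)T$, which is false.

(b) Suppose that $\Gamma_a$ occurs in \eqref{eq:module} and does not lie in the first sum. Then one endpoint of $a$, say $u$, has $\lambda_u(p)<H$. Let $v$ be the other endpoint, and write $p=z_{uv}-T+(d_1,d_2)$ with $d_1,d_2\geq0$. Then
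\[
d_1+ud_2<(u+1)(T+H)<D.
\]
Thus $z_{uv}$ is obtained by rounding the coordinates of $p+T$ down to multiples of $D$. This determines $a$.

(c) Let $p=z_{uv}+s$, where possibly $u=v$. We have $\lambda_u(p)=\lambda_v(p)=s$. For $w\notin\{u,v\}$, equation \eqref{eq:height} gives $|\lambda_w(z_{uv})|\geq3T$, so $V_w$ does not contribute to $M_p$. Rounding $p+T$ as in (b) gives $z_{uv}$. Hence only an arrow between $u$ and $v$ can contribute beyond the first sum, and there is no such arrow if $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
The dimension bound is Lemma~\ref{lem:local}(a). If a coordinate of $p\in\N^2$ is at least $4D\nu^2$, then all $\lambda_v(p)\geq T$ and $M_p=N_p=0$. So both modules are supported on a grid of polynomial size, and their values are free. Linear algebra gives bases and structure maps, and hence graded matrices as in Section~\ref{sec:background}.

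Let $k=\lfloor\eps\rfloor\leq c-1$.

``$\Leftarrow$'': Let $(f_v)$ be a $k$-isomorphism and $f=\bigoplus_vf_v$. Then $f$ maps $V_v^{\leq s}$ into $V_v^{\leq s+k}$, maps $\Gamma_a$ onto $\Gamma'_a$, and preserves every $R_p$. It therefore induces a morphism $M\to N^k$. In the same way, $f^{-1}$ induces a morphism $N\to M^k$. Both composites are induced by the identity of $V$, so we have a $k$-interleaving.

``$\Rightarrow$'': Let $(\phi,\psi)$ be an $\eps$-interleaving. At integer points, $\phi$ consists of maps $\phi_p\colon M_p\to N_{p+k}$ that commute with the structure maps. For $t\in[0,\nu+1]$ with $Dt\in\Z$, let $p_v(t)=z_v(t)+H\in\N^2$. Since $\lambda_v(p_v(t))=H$, we have $V_v\subseteq M_{p_v(t)}$. Whenever $\lambda_w(z_v(t))\leq0$, let
\[
\phi_{wv}(t)\colon V_v\to V_w
\]
be the $w$-component of the restriction of $\phi_{p_v(t)}$ to $V_v$. This component exists because $H+k<T$. By \eqref{eq:height}, the admissible values of $t$ are those with $(w-v)(w-t)\geq 0$, so they are consecutive multiples of $1/D$.

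\emph{Step 1: $\phi_{wv}(t)$ does not depend on $t$.}
Let $t$ and $t+1/D$ be admissible. The points $p=p_v(t)$ and $p'=p_v(t+1/D)=p+(-v,1)$ both lie below $q=p+(0,1)$. We have $\lambda_v(q)\leq H+1<T$ and $\lambda_w(q+k)\leq H+1+k<T$. So $V_v$ is mapped identically from $M_p$ and from $M_{p'}$ into $M_q$. Also, the maps from $N_{p+k}$ and $N_{p'+k}$ to $N_{q+k}$ preserve the $w$-component. Naturality of $\phi$ gives $\phi_{wv}(t)=\phi_{wv}(t+1/D)$.

For $w=v$, every $t$ is admissible. Write $f_v=\phi_{vv}(t)$, and define $g_v$ in the same way from $\psi$.

\emph{Step 2: $\phi_{wv}(t)=0$ for $w\neq v$.}
Take $t=w-1$ if $w>v$, and $t=w+1$ if $w<v$. Then $\lambda_w(z_v(t))\leq-3T$ by \eqref{eq:height}. Let $p=p_v(t)$. The structure map $M_{p\to p+T}$ kills $V_v$. On the other hand, $\lambda_w(p+T+k)\leq-2T+H+k<T$, so $N_{p+k\to p+k+T}$ preserves the $w$-component. Hence $\phi_{wv}(t)=0$ for this $t$, and by Step 1 for every admissible $t$.

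\emph{Step 3: $f_vA_a=A'_af_u$ for every arrow $a\colon u\to v$.}
Let $z=z_{uv}$. By Lemma~\ref{lem:local}(c), both $M_{z+H}$ and $N_{z+H+k}$ equal $V_u\oplus V_v$. Since $z+H=p_u(v)=p_v(u)$, Steps 1 and 2 give $\phi_{z+H}=f_u\oplus f_v$. By the same lemma, $M_{z-T}=\Gamma_a$ and $N_{z-T+k}=\Gamma'_a$, and their structure maps to $V_u\oplus V_v$ are the inclusions. So $(f_u\oplus f_v)\Gamma_a\subseteq\Gamma'_a$, which is the claim.

\emph{Step 4: $f_v$ and $g_v$ are $k$-banded and inverse to each other.}
Let $z=z_{vv}$. By Lemma~\ref{lem:local}(c), both modules equal $V_v^{\leq s}$ at $z+s$ for real $s$ with $0\leq s<T$, and the structure maps between these points are inclusions. We have $\phi_{z+H}=f_v$ and $\psi_{z+H}=g_v$. For integers $0\leq s\leq H$, naturality shows that $f_v$ and $g_v$ map $V_v^{\leq s}$ into $V_v^{\leq s+k}$. Since $H+2\eps<T$, the structure maps from $z+H$ to $z+H+\eps$ and on to $z+H+2\eps$ are identities. The interleaving equations at $z+H$ therefore read $g_vf_v=f_vg_v=I$.

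Thus $(f_v)$ is a $k$-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Convert $\Sigma$ by Lemma~\ref{lem:normal}, apply Theorem~\ref{thm:BI} with $k=c-1$, and then apply Theorem~\ref{thm:realize}. The pointwise dimension is at most $2(6k-1)=12c-14$. By Theorem~\ref{thm:BI}(i), the modules are not $\eps$-interleaved for any $\eps<1$. If $\Sigma$ is solvable, they are $1$-interleaved by (ii). If not, they are not $\eps$-interleaved for any $\eps<c$ by (iii).

It remains to see that for integer coefficients, one pair of graded matrices serves all fields. We perform the construction over $\Z$ and check that it commutes with tensoring by $\F$. As $R_p$ is spanned by basis vectors, it suffices to show that $V/G_p$ is free; the argument for $N$ is the same. By Lemma~\ref{lem:local}(b), $G_p$ is spanned by basis vectors together with at most one graph $\Gamma_a$, where $a\colon u\to v$. If there is no graph, we are done. Otherwise, $V/G_p$ is the quotient of $\bigoplus_{w\neq u}V_w$ by some basis vectors and some columns of $A_a$. By Theorem~\ref{thm:BI}, these columns have disjoint supports and non-zero entries $\pm1$. Hence the quotient is free.
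\end{proof}

\section{Integer coefficients and direct sums}
\label{sec:rings}

Part (ii) of Theorem~\ref{thm:BI} holds over every ring. We apply it to the integers and to matrix rings.

\begin{theorem}
\label{thm:Z}
No algorithm computes $d_I$ within a factor less than $2$ for finitely presented two-parameter modules of abelian groups. This holds even if all the groups are free of rank at most $10$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:normal}, Theorem~\ref{thm:BI} with $k=1$, and Theorem~\ref{thm:realize} with $c=2$, all over $\Z$. The distance is $1$ if $\Sigma$ has an integer solution, and at least $2$ otherwise. Solvability over $\Z$ is undecidable~\cite{matiyasevich}.
\end{proof}

Over a finite field, a finite search decides whether two modules are $1$-interleaved. This changes if we may take several copies of each. We use two theorems from group theory. No algorithm decides whether a finitely presented group has a non-trivial finite quotient (Bridson and Wilton~\cite{bw}). Every finitely generated group of matrices over a field is residually finite (Malcev~\cite{malcev}).

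\begin{theorem}
\label{thm:sums}
Over any field $\F$, it is undecidable whether two modules $M$, $N$ of pointwise dimension at most $10$, given by graded integer matrices, admit some $m\geq1$ for which $M^{\oplus m}$ and $N^{\oplus m}$ are $1$-interleaved.
\end{theorem}
\begin{proof}
Let $G$ be a finitely presented group with generators $g_i$. Form a system $\Sigma$ in noncommuting variables $g_i,\bar g_i,a_i,b_i,a'_i,b'_i$. Its equations are $g_i\bar g_i=\bar g_ig_i=1$, the relations of $G$ with $\bar g_i$ in place of $g_i^{-1}$, and
\begin{equation}
\label{eq:nontrivial}
\sum_i\bigl(a_i(g_i-1)b_i+a'_i(g_i-1)b'_i\bigr)=1 .
\end{equation}
A solution in $\F^{m\times m}$ is a representation of $G$, and it is non-trivial by \eqref{eq:nontrivial}. By Malcev's theorem, $G$ then has a non-trivial finite quotient. Conversely, suppose that $G$ has a quotient of order $m\geq2$. In the regular representation of this quotient, some $g_i$ is a permutation without fixed points, so $g_i-1$ has rank at least $m/2$. The identity matrix is a sum of two matrices of at most this rank, so \eqref{eq:nontrivial} can be solved. It is therefore undecidable whether $\Sigma$ has a solution in $\F^{m\times m}$ for some $m\geq 1$.

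Construct the BI instance for $\Sigma$ with $k=1$, and the modules $M$, $N$ with $c=2$. The construction \eqref{eq:module} turns the sum of $m$ copies of the instance into $M^{\oplus m}$ and $N^{\oplus m}$. A $1$-isomorphism of this sum over $\F$ is the same as a $1$-isomorphism of the original instance over the ring $\F^{m\times m}$. By Theorems~\ref{thm:realize} and~\ref{thm:BI}(ii), the modules $M^{\oplus m}$ and $N^{\oplus m}$ are $1$-interleaved if and only if $\Sigma$ has a solution in $\F^{m\times m}$.
\end{proof}

\section{Field extensions}
\label{sec:extensions}

For an extension $\LL$ of $\F$, write $M_\LL=M\otimes_\F\LL$. Theorem~\ref{thm:main}, applied to $x^2+1=0$, gives rational modules of pointwise dimension less than $12c$ whose distance is at least $c$ over $\Q$ and is $1$ over $\Q(i)$. We show that this ratio cannot grow faster than linearly in the dimension. The argument is an adaptation of the pruning construction of~\cite{bjerkevik}.

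\begin{theorem}
\label{thm:descent}
If $M$ and $N$ are finitely presented modules over $\F$ of pointwise dimension at most $r$, then
\[
d_I(M_\LL,N_\LL)\leq d_I(M,N)\leq(4r+2)\,d_I(M_\LL,N_\LL).
\]
\end{theorem}
\begin{proof}
The first inequality is clear. For the second, let $(\phi,\psi)$ be an $\eps$-interleaving of $M_\LL$ and $N_\LL$. Put $X=M\oplus N$ and $\mathcal E=\Hom(X,X^\eps)$, and let $z\in\mathcal E$ be given by the structure maps. We suppress shifts in compositions, so that $z$ commutes with every $h\in\mathcal E$. For $Y\subseteq X_p$, let $\mathcal EY\subseteq X_{p+\eps}$ be the span of all $hy$ with $h\in\mathcal E$ and $y\in Y$. Define submodules of $X$ by
\begin{align*}
I_0&=X, & (I_{j+1})_p&=\{x\in X_p\mid\mathcal Ex\subseteq z(I_j)_p\}, & I&=I_{2r},\\
J_0&=I\cap\ker z^2, & (J_{j+1})_p&=\{x\in I_p\mid zx\in\mathcal E(J_j)_p\}, & J&=J_{2r}.
\end{align*}
The $I_j$ decrease and the $J_j$ increase. At a fixed $p$, each term of either chain determines the next, and $\dim X_p\leq2r$. Hence $I_{2r+1}=I$ and $J_{2r+1}=J$. Induction on $j$ gives $z^jX\subseteq I_j$ and $z^{j+2}J_j=0$.

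The space $\mathcal E$ is closed under composition on either side with the projections of $X$ onto $M$ and $N$. So these projections preserve $I$ and $J$, and $I/J=\overline M\oplus\overline N$ for subquotients $\overline M$ of $M$ and $\overline N$ of $N$. Since $X$ is finitely presented, $\mathcal E$ is finite-dimensional and commutes with extension of scalars. Given a basis of $\mathcal E$, the modules $I$ and $J$ are built from finitely many images, preimages, sums and intersections. They are therefore finitely presented, and their construction commutes with extension of scalars.

Over $\LL$, the morphism $h=\phi+\psi$ exchanges the two summands and satisfies $h^2=z^2$. For $x\in I_p$, choose $y\in I_p$ with $hx=zy$, and set $\bar h[x]=[y]$. Two choices of $y$ differ by an element of $J_0$, and $x\in J$ implies $y\in J$. So $\bar h$ is an endomorphism of $(I/J)_\LL$, and it exchanges the summands. If $hy=zy'$ with $y'\in I_p$, then $z^2x=z^2y'$, so $\bar h^2$ is the identity. Hence $\overline M_\LL\cong\overline N_\LL$. Both $\overline M$ and $\overline N$ are determined by their restrictions to a common finite grid. The Noether--Deuring theorem~\cite[\S29]{cr} says that finite-dimensional modules over a finite-dimensional algebra are isomorphic if they become so over an extension field. Thus $\overline M\cong\overline N$.

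Finally, $x\mapsto[z^{2r}x]$ and $[x]\mapsto z^{2r+2}x$ are morphisms between $M$ and $\overline M$, with shifts $2r\eps$ and $(2r+2)\eps$. Both of their composites equal $z^{4r+2}$. The same holds for $N$ and $\overline N$. Composing through the isomorphism $\overline M\cong\overline N$ gives a $(4r+2)\eps$-interleaving of $M$ and $N$.
\end{proof}

\begin{corollary}
For rational modules of pointwise dimension at most $r$, where $r\geq12$, a $(4r+2)$-approximation of $d_I$ is computable. An $(r/12)$-approximation is computable if and only if $\HTP(\Q)$ is decidable.
\end{corollary}
\begin{proof}
Solvability over the algebraic closure of $\Q$ is decidable by elimination theory, so Lesnick's reduction computes the distance over that field. Multiply it by $4r+2$ and apply Theorem~\ref{thm:descent}. The second statement is part of Theorem~\ref{thm:equiv}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

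Over every field, the polynomial systems that describe interleavings are as hard as arbitrary systems, and allowing a constant approximation factor does not make them easier. Over $\Q$, assuming~\cite{openai}, the boundary between computable and uncomputable approximation lies at a factor linear in the pointwise dimension.

Three questions remain. First, our modules have size exponential in $c$, because we use all words of length up to $2c-3$. In terms of the number $m$ of generators and relations, we therefore exclude only factors $o(\log m)$. We do not know whether an $m^\delta$-approximation over $\Q$ is computable for small $\delta>0$. Second, our construction does not provide interval decomposable modules, as that of~\cite{bbk} does, and we do not know whether Theorem~\ref{thm:main} holds for that class. Third, Lemma~\ref{lem:flags} needs a field, since two flags of lattices need not have a common adapted basis. This is why Theorem~\ref{thm:Z} stops at the factor $2$.

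\end{document}
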